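\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of the critical surface]{Rigidity of the critical surface for two-component Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For planar two-component Bose--Einstein condensates with two mass constraints, Peng, Zeng, Zhang and Zhou found a continuous surface $\beta=\gamma(a_1,a_2)$, $0<a_1,a_2<a^*$, which separates existence from non-existence of ground states. We prove that $\gamma$ is the only positive coupling for which the system without traps has a positive solution with unit masses, and that this solution is nondegenerate and unique up to symmetries. It follows that $\gamma$ is real analytic. We also extend the surface to all $a_1,a_2<a^*$ and show that it is strictly concave except along the diagonal. On the surface, existence for arbitrary traps $tV_1,tV_2$ is governed by a critical strength $t_c$, and we settle the endpoint $t=t_c$ under a condition of optimal order. For a class of radial traps containing all powers of $|x|$, the ground state is unique for every $\beta\in[0,\gamma)$.
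\end{abstract}
\maketitle

\section{Introduction and main results}

An attractive Bose--Einstein condensate (BEC) in the plane collapses once its interaction exceeds a critical strength \cite{GS}. In a binary mixture \cite{HS} the two species can also collapse together, and the critical strength becomes a surface in the space of interaction parameters. This paper studies that surface and the ground states on and below it.

Let $H:=H^1(\R^2)\times H^1(\R^2)$, with real-valued functions and norm $\|\cdot\|$. For $u=(u_1,u_2)\in H$ put
\[
K(u):=\sum_{i=1}^2\|\nabla u_i\|_2^2,\qquad
A(u):=K(u)-\sum_{i=1}^2\frac{a_i}{2}\|u_i\|_4^4,\qquad
P(u):=\sum_{i=1}^2\int_{\R^2}V_iu_i^2\rmd x .
\]
In Gross--Pitaevskii theory, ground states are the minimizers of
\begin{equation}\label{e}
\mathfrak e(a_1,a_2,\beta):=\inf_{u\in\mathcal M}\big\{A(u)-\beta\|u_1u_2\|_2^2+P(u)\big\},
\end{equation}
where
\[
\mathcal S:=\{u\in H\mid \|u_1\|_2=\|u_2\|_2=1\},\qquad \mathcal M:=\{u\in\mathcal S\mid P(u)<\infty\}.
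\]
The intraspecies interactions $a_i$ and the interspecies interaction $\beta$ are attractive when positive. The traps are always assumed to satisfy
\begin{equation}\label{V}
V_i\in L^\infty_{\rm loc}(\R^2),\qquad \lim_{|x|\to\infty}V_i(x)=\infty,\qquad \operatorname*{ess\,inf}_{\R^2}V_i=0,\qquad i=1,2.
\end{equation}
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\R^2$, which is unique by \cite{Kw}. Then $a^*:=\|Q\|_2^2=\|\nabla Q\|_2^2=\frac12\|Q\|_4^4$, and the sharp Gagliardo--Nirenberg inequality \cite{We} reads
\begin{equation}\label{GN}
\|w\|_4^4\le \frac{2}{a^*}\|\nabla w\|_2^2\|w\|_2^2,\qquad w\in H^1(\R^2).
\end{equation}
Set $\beta_*:=\sqrt{(a^*-a_1)(a^*-a_2)}$ and $\beta^*:=a^*-\frac{a_1+a_2}{2}$. The following is known for $0<a_1,a_2<a^*$ and $\beta>0$.

\begin{itemize}
\item Minimizers exist if $\beta<\beta_*$ and do not exist if $\beta>\beta^*$; see \cite{BC} and \cite[Theorem 1.1]{GZZ}. The non-negative minimizer is unique if $|(a_1,a_2,\beta)|$ is small \cite[Theorem 1.4]{GZZ}.
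\item Peng, Zeng, Zhang and Zhou \cite{PZZZ} closed the gap. They found a continuous function $\gamma(a_1,a_2)$, lying strictly between $\beta_*$ and $\beta^*$ when $a_1\neq a_2$, such that minimizers exist for $\beta<\gamma$ and not for $\beta>\gamma$. They also excluded minimizers at $\beta=\gamma$ when the traps are continuous at a common zero.
\item If $a_1=a_2$ and $\beta=\gamma$, the inequality $\mathfrak e<\inf(V_1+V_2)$ is sufficient for existence \cite[Theorem 1.3]{GZZ}.
\item Under the different constraint $\|u_1\|_2^2+\|u_2\|_2^2=1$, Yu and Tang \cite{YT} found a critical distance between two displaced harmonic traps, from which on minimizers exist at the critical coupling. They left the corresponding question for \eqref{e} open.
\end{itemize}

For $a_1=a_2$, and also in the setting of \cite{YT}, both components of the collapse profile are multiples of $Q$. For \eqref{e} with $a_1\ne a_2$ no formula for the profile is available, and its uniqueness is the main issue. For $a_1,a_2<a^*$ we define
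\begin{equation}\label{gamma}
\gamma=\gamma(a_1,a_2):=\inf_{u\in\mathcal S,\ u_1u_2\not\equiv0}\frac{A(u)}{\|u_1u_2\|_2^2},\qquad \D(u):=A(u)-\gamma\|u_1u_2\|_2^2 .
\end{equation}
Throughout, $j$ denotes the index $3-i$. The system without traps is
\begin{equation}\label{sys}
-\Delta u_i+\lambda_iu_i=(a_iu_i^2+\beta u_j^2)u_i,\quad u_i>0\ \text{ in }\R^2,\quad i=1,2,\qquad u\in\mathcal S,
\end{equation}
where $\lambda_1,\lambda_2\in\R$ are unknown. It is invariant under $u\mapsto u_{y,\eps}:=\eps^{-1}u((\cdot-y)/\eps)$, for $y\in\R^2$ and $\eps>0$.

\begin{theorem}\label{T1}
Suppose that \eqref{V} holds and $a_1,a_2\in(-\infty,a^*)$.
\begin{enumerate}
\item[(i)] Problem \eqref{e} has a minimizer for every $\beta<\gamma$, and $\mathfrak e=-\infty$ for $\beta>\gamma$. We have $\gamma=a^*-a_1$ if $a_1=a_2$, and $\beta_*<\gamma<\beta^*$ otherwise.
\item[(ii)] The function $\gamma$ is concave and strictly decreasing in each variable. It is strictly concave on every segment not contained in the diagonal $a_1=a_2$.
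\item[(iii)] Let $a_1,a_2\ge0$ and $\beta>0$. Then \eqref{sys} has a solution if and only if $\beta=\gamma$. In that case it has exactly one radial solution $U$ with $K(U)=1$, and every solution is of the form $U_{y,\eps}$. Moreover, $U$ attains the infimum in \eqref{gamma} and is nondegenerate in the sense of Lemma \ref{nondeg}.
\item[(iv)] The function $\gamma$ is real analytic in $(0,a^*)^2$, and there
\[
\frac{\partial\gamma}{\partial a_i}=-\frac{\|U_i\|_4^4}{2\|U_1U_2\|_2^2}.
\]
\end{enumerate}
\end{theorem}

By (i), our $\gamma$ coincides with that of \cite{PZZZ} on $(0,a^*)^2$.

On the critical surface the answer depends on the strength of the traps. We therefore replace $V_i$ by $tV_i$ and consider
\begin{equation}\label{et}
\mathfrak e_t:=\inf_{u\in\mathcal M}\{\D(u)+tP(u)\},\qquad t>0 .
\end{equation}
Let $\mathcal U$ be the set of positive $U\in\mathcal S$ with $\D(U)=0$ and $K(U)=1$, which is nonempty by Section \ref{s2}. Put
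\[
\Phi_U(y,\eps):=\sum_{i=1}^2\int_{|x|<1/\eps}V_i(y+\eps x)U_i^2\rmd x,\qquad
v:=\inf_{U\in\mathcal U}\ \liminf_{\eps\to0}\ \inf_{y\in\R^2}\Phi_U(y,\eps)\in[0,\infty).
\]
For continuous traps this is simply $v=\min(V_1+V_2)$. Finally, with $\inf\emptyset=\infty$, let
\begin{equation}\label{tc}
t_c:=\inf\Big\{\frac{\D(u)}{v-P(u)}\ \Big|\ u\in\mathcal M,\ P(u)<v\Big\}\in[0,\infty].
\end{equation}

\begin{theorem}\label{T2}
Suppose that \eqref{V} holds and $a_1,a_2\in(-\infty,a^*)$. Then \eqref{et} has a minimizer for $t>t_c$ and has none for $0<t<t_c$. Moreover, $t_c=\infty$ if and only if $v=0$.
\end{theorem}

The hypothesis of \cite[Theorem 1.2]{PZZZ} implies $v=0$, so that result is included. Our next theorem concerns the remaining value $t=t_c$.

\begin{theorem}\label{T3}
Suppose that $a_1,a_2\in[0,a^*)$, that $V_1,V_2$ are locally Lipschitz and satisfy \eqref{V}, and that $v>0$. Let $U$ be as in Theorem \ref{T1} (iii).
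\begin{enumerate}
\item[(i)] Assume that
\begin{equation}\label{H}
\lim_{\eps\to0}\eps^{-4}\Big(\inf_{y\in\R^2}\Phi_U(y,\eps)-v\Big)=+\infty .
\end{equation}
Then, for $t>0$, problem \eqref{et} has a minimizer if and only if $t\ge t_c$. Furthermore, $t_c>0$ if and only if $P(U_{y,\eps})>v$ for all $y$ and $\eps$.
\item[(ii)] Let $V_1,V_2\in C^2(\R^2)$, $\sigma_i:=\int|x|^2U_i^2\rmd x$ and
\[
\kappa:=\min\big\{\sigma_1\Delta V_1(y)+\sigma_2\Delta V_2(y)\mid V_1(y)+V_2(y)=v\big\}.
\]
If $\kappa>0$, then \eqref{H} holds. If $\kappa<0$, then $t_c=0$.
\item[(iii)] The order in \eqref{H} is optimal. There are $C^2$ traps for which the limit in \eqref{H} is finite and positive, $0<t_c<\infty$, and \eqref{et} has no minimizer at $t=t_c$.
\end{enumerate}
\end{theorem}

In particular, the question left open in \cite{YT} for \eqref{e} has the following answer.

\begin{corollary}\label{C}
Let $a_1,a_2\in[0,a^*)$ and $V_i(x)=\nu_i|x-z_i|^2$ with $\nu_i>0$. There is $d_c=d_c(a_1,a_2,\nu_1,\nu_2)\in(0,\infty)$ such that \eqref{e} has a minimizer at $\beta=\gamma$ if and only if $|z_1-z_2|\ge d_c$.
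\end{corollary}

The method of Theorem \ref{T1} also gives uniqueness in the whole attractive region below the surface.

\begin{theorem}\label{T4}
Let $a_1,a_2\in[0,a^*)$ and $\beta\ge0$. Suppose that $V_i=V_i(r)$, $r=|x|$, is continuous, satisfies \eqref{V} and is $C^1$ for $r>0$, and that $r^3V_i'(r)$ is positive and non-decreasing, $i=1,2$. Then \eqref{e} has exactly one non-negative minimizer if $\beta<\gamma$, and has no minimizer if $\beta\ge\gamma$.
\end{theorem}

This covers $V_i=|x|^{s_i}$ for all $s_1,s_2>0$.

\begin{remark}
Two matters are not settled here. We do not prove Theorem \ref{T1} (iii), (iv) when some $a_i$ is negative. For traps not covered by Theorem \ref{T3} (i), we do not decide in general the single value $t=t_c$; by Theorem \ref{T3} and Corollary \ref{C}, both alternatives occur.
\end{remark}

The uniqueness theorems for cubic systems in \cite{WY,CLWY} assume $\lambda_1=\lambda_2$ and show that the components are proportional. In \eqref{sys} we prescribe the masses instead and impose no relation between $\lambda_1$ and $\lambda_2$. We dilate one solution until its logarithmic derivatives touch those of another, and then use the masses to exclude any contact between distinct solutions. This is a form of the sliding method \cite{BN}, carried out in the monotone likelihood ratio order \cite{Ka}; for sliding by dilations in a different radial problem, see \cite{INSZ}. The quotient \eqref{tc}, and its study by means of a stability estimate, have counterparts in \cite{YT}.

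Section \ref{s2} treats the auxiliary problem \eqref{gamma} and proves Theorem \ref{T1} (i), (ii). Section \ref{s3} proves the rest of Theorem \ref{T1}, and Theorem \ref{T4}. Section \ref{s4} contains the proofs of Theorems \ref{T2}, \ref{T3} and Corollary \ref{C}.

\section{Properties of the auxiliary problem}\label{s2}

In this section $a_1,a_2<a^*$. Put $\delta:=1-\max\{a_1,a_2,0\}/a^*>0$. If $\|u_i\|_2\le1$ for $i=1,2$, then \eqref{GN} and H\"older's inequality give
\begin{equation}\label{low}
A(u)\ge\delta K(u),\qquad A(u)\ge\sum_{i=1}^2\frac{a^*-a_i}{2}\|u_i\|_4^4\ge\beta_*\|u_1\|_4^2\|u_2\|_4^2\ge\beta_*\|u_1u_2\|_2^2 .
\end{equation}
At $(Q,Q)/\sqrt{a^*}$ the quotient in \eqref{gamma} equals $\beta^*$. Hence $0<\beta_*\le\gamma\le\beta^*$.

The relaxation of the constraints in the next lemma is taken from \cite[Lemma 2.3]{PZZZ}. The barrier $c/|x|$ allows us to include negative $a_i$.

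\begin{lemma}\label{relax}
Let $u\in H$ with $\|u_i\|_2\le1$, $i=1,2$. Then $\D(u)\ge0$. If $\D(u)=0$ and $u\ne0$, then $|u|:=(|u_1|,|u_2|)$ solves \eqref{sys} with $\beta=\gamma$ and $\lambda_1,\lambda_2>0$, and it decays exponentially together with its gradient.
\end{lemma}

\begin{proof}
For the inequality we may assume, by density, that $u$ has compact support. Fix $\zeta\in C_c^\infty(\R^2)$ with $\|\zeta\|_2=1$. Add $(1-\|u_i\|_2^2)^{1/2}\zeta_{y_i,R}$ to $u_i$, choosing $y_1,y_2$ so that the two new supports are disjoint from each other and from that of $u$. The resulting pair lies in $\mathcal S$, and $\D$ changes by $O(R^{-2})$. Letting $R\to\infty$ gives $\D(u)\ge0$.

Now let $\D(u)=0$ and $u\ne0$. We may assume $u_i\ge0$. By \eqref{low}, $u_1u_2\not\equiv0$. Since $u$ minimizes $\D$ under the constraints $\|u_i\|_2\le1$, it solves the equations in \eqref{sys} with $\beta=\gamma$ and $\lambda_i\ge0$, and $\lambda_i=0$ if $\|u_i\|_2<1$. By elliptic regularity and the strong maximum principle, $u_i$ is smooth, positive and tends to $0$ at infinity.

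Suppose that $\lambda_i=0$. Then $-\Delta u_i+|a_i|u_i^3\ge0$. For small $c>0$, the function $w=c/|x|$ satisfies $-\Delta w+|a_i|w^3<0$ in $|x|>1$ and $w\le u_i$ on $|x|=1$. Thus $w-u_i$ has no positive maximum in $|x|>1$, and so $u_i\ge c/|x|$ there. This contradicts $u_i\in L^2$. Therefore $\lambda_i>0$ and $\|u_i\|_2=1$. Exponential decay follows by comparison with $C\rme^{-c|x|}$ and interior gradient estimates.
\end{proof}

\begin{lemma}\label{compact}
Let $u_n\in\mathcal S$ be non-negative, with $K(u_n)=1$ and $\D(u_n)\to0$. Up to translations and a subsequence, $u_n$ converges in $H$ to an element of $\mathcal U$. In particular, $\mathcal U\ne\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{low}, $\gamma\|u_{1n}u_{2n}\|_2^2\ge\delta-o(1)$, so $u_{1n}\not\to0$ in $L^4$. By Lions' lemma \cite[Lemma I.1]{Li}, we may translate so that a subsequence converges weakly and a.e.\ to some $u\ne0$. The Brezis--Lieb lemma \cite{BL}, applied to $u_{in}$ and to $u_{1n}\pm u_{2n}$, gives
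\[
\D(u_n)=\D(u)+\D(u_n-u)+o(1).
\]
Also $\|u_{in}-u_i\|_2\le1$ for large $n$. Lemma \ref{relax} then shows that $\D(u)=0$ and $u\in\mathcal S$. Hence $u_n\to u$ in $L^2$ and in $L^4$. Since $\D(u_n)\to\D(u)$, we get $K(u_n)\to K(u)$, and the convergence is strong. Finally, any non-negative minimizing sequence for \eqref{gamma} satisfies the hypotheses after a dilation.
\end{proof}

We shall use the following fact \cite[Lemma 2.1]{GZZ}: a sequence in $\mathcal M$ on which $K+P$ is bounded has a subsequence converging weakly in $H$ and strongly in $L^2\cap L^4$. Its limit lies in $\mathcal M$.

\begin{proof}[Proof of Theorem \ref{T1} (i), (ii)]
If $\beta<\gamma$, then on $\mathcal S$
\[
A(u)-\beta\|u_1u_2\|_2^2\ge\big(1-\max\{\beta,0\}/\gamma\big)\delta K(u),
\]
so a minimizer exists by the fact just recalled. If $\beta>\gamma$, there is a compactly supported $u\in\mathcal S$ with $A(u)<\beta\|u_1u_2\|_2^2$. The energy of $u_{0,\eps}$ then tends to $-\infty$ as $\eps\to0$.

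Observe next that a solution of \eqref{sys} with $u_1=u_2$ can exist only if $a_1=a_2$, as one sees by subtracting the two equations. If $\gamma=\beta^*$, then $(Q,Q)/\sqrt{a^*}$ is such a solution by Lemma \ref{relax}. If $\gamma=\beta_*$, then equality holds throughout the second chain in \eqref{low} for $U\in\mathcal U$, which forces $U_1=U_2$. This proves (i), since $\beta_*=\beta^*=a^*-a_1$ on the diagonal.

As an infimum of affine functions, $\gamma$ is concave. If $U$ is an optimizer at $a=(a_1,a_2)$, then for every $a'$
\begin{equation}\label{support}
\gamma(a')\le\gamma(a)-\sum_{i=1}^2(a_i'-a_i)\frac{\|U_i\|_4^4}{2\|U_1U_2\|_2^2}.
\end{equation}
This gives the strict monotonicity.

Suppose that $\gamma$ is affine on a segment with endpoints $a'\ne a''$. Apply \eqref{support} at the midpoint, with a positive optimizer $U$. Equality must hold at both endpoints, so $U$ is an optimizer at $a'$ and at $a''$. Subtracting the two systems, we find that
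\[
(a_i'-a_i'')U_i^2+(\gamma(a')-\gamma(a''))U_j^2
\]
is constant, hence zero, for $i=1,2$. As $a'\neq a''$ and $U\in\mathcal S$, this forces $U_1=U_2$. Thus $a'$ and $a''$ lie on the diagonal.
\end{proof}

\section{Uniqueness, nondegeneracy and analyticity}\label{s3}

In this section $a_1,a_2\in[0,a^*)$. Radial functions are written as functions of $r=|x|$, and $\int$ without limits denotes the integral over $\R^2$.

Let $u$ solve \eqref{sys} with $\beta>0$. It is smooth and tends to $0$ at infinity. We have $\lambda_i>0$, since positive superharmonic functions in $\R^2$ are constant. We use the following case of the symmetry theorem of Busca and Sirakov \cite{BS}: if $\lambda_1,\lambda_2,\beta>0$, then a positive classical solution of the equations in \eqref{sys} which vanishes at infinity is radial about some point, with $u_i'<0$ for $r>0$. We take this point as the origin and set
\[
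W_i:=a_iu_i^2+\beta u_j^2,\qquad p_i:=-u_i'/u_i>0 .
\]
Then
\begin{equation}\label{ric}
p_i'=p_i^2-\frac{p_i}{r}+W_i-\lambda_i ,
\end{equation}
and
\begin{equation}\label{ends}
\lim_{r\to0}\frac{p_i(r)}{r}=\frac{W_i(0)-\lambda_i}{2}>0,\qquad \lim_{r\to\infty}p_i(r)=\sqrt{\lambda_i}.
\end{equation}
The first limit is positive because $\lambda_i=\int W_iu_i^2-\|\nabla u_i\|_2^2<W_i(0)$. For the second, fix a small $\eps>0$. If $p_i\ge\sqrt{\lambda_i}+\eps$ at some large radius, then \eqref{ric} makes $p_i$ blow up at a finite radius. If $p_i\le\sqrt{\lambda_i}-\eps$ at some large radius, then \eqref{ric} makes $p_i$ reach $0$. Both are impossible.

Let $\omega\in L^1(\R^2)$ be continuous, positive, radial and strictly decreasing. For radial $g$ with $g\omega\in L^1(\R^2)$ define the linear operations
\[
\langle g\rangle_\omega:=\frac{\int g\omega}{\int\omega},\qquad
T_\omega[g](r):=\int_0^r\big(g(s)-\langle g\rangle_\omega\big)\omega(s)s\rmd s .
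\]
Let $\mathcal C$ be the set of continuous radial $h\in L^1(\R^2)$ with $\int h\ge0$ which can be written as $h=\rho f$, where $\rho$ is positive and strictly decreasing and $f$ is non-increasing.

\begin{lemma}\label{cross}
If $h\in\mathcal C$ and $h\not\equiv0$, then $0<\langle h\rangle_\omega<h(0)$, and $T_\omega[h](r)>0$ for all $r>0$.
\end{lemma}

\begin{proof}
Since $\int h\ge0$ and $h\not\equiv0$, we have $f(0)>0$. So there is $r_0\in(0,\infty]$ such that $h$ is positive and strictly decreasing on $[0,r_0)$, and $h\le0$ on $[r_0,\infty)$. With $\omega(\infty):=0$,
\[
\int h\omega=\int h\,(\omega-\omega(r_0))+\omega(r_0)\int h>0 .
\]
Thus $\langle h\rangle_\omega>0$. The function $h-\langle h\rangle_\omega$ has mean zero with respect to $\omega$ and is not identically zero. By the shape of $h$, it is therefore positive on an interval $[0,r_1)$ and negative on $(r_1,\infty)$. Hence $T_\omega[h]$ increases from $0$ and then decreases to its limit $0$.
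\end{proof}

\begin{lemma}\label{compare}
Let $u$ and $\tilde u$ be radial solutions of \eqref{sys} with the same $a_1,a_2$ and with couplings $0<\beta\le\tilde\beta$. Suppose that $\tilde p_i\ge p_i$ for $i=1,2$. Then either $\tilde u=u$ and $\tilde\beta=\beta$, or both quotients $\tilde p_i/p_i$, extended by \eqref{ends}, are greater than $1$ on all of $[0,\infty]$.
\end{lemma}

\begin{proof}
The ratio $\tilde u_i/u_i$ is non-increasing and the masses are equal, so
\[
h_i:=\tilde u_i^2-u_i^2=u_i^2\,(\tilde u_i^2/u_i^2-1)\in\mathcal C .
\]
Also $\tilde u_j^2\in\mathcal C$. Hence
\[
g_i:=\tilde W_i-W_i=a_ih_i+\beta h_j+(\tilde\beta-\beta)\tilde u_j^2
\]
is a combination of elements of $\mathcal C$ with non-negative coefficients. Put $\omega_i:=u_i\tilde u_i$ and
\begin{equation}\label{J}
J_i:=r(\tilde u_iu_i'-u_i\tilde u_i')=r\omega_i(\tilde p_i-p_i).
\end{equation}
The equations give $J_i'=r\omega_i\big(g_i-(\tilde\lambda_i-\lambda_i)\big)$. So $J_i$ has a limit at infinity, and this limit is $0$ because $J_i\in L^1(0,\infty)$. It follows that
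\[
\tilde\lambda_i-\lambda_i=\langle g_i\rangle_{\omega_i},\qquad J_i=T_{\omega_i}[g_i].
\]

If the first alternative fails, we can choose $i$ such that $h_j\not\equiv0$ or $\tilde\beta>\beta$. Applying Lemma \ref{cross} to each term of $g_i$, we obtain
\[
\tilde W_i(0)-\tilde\lambda_i>W_i(0)-\lambda_i,\qquad J_i>0\ \text{ on }(0,\infty),\qquad \tilde\lambda_i>\lambda_i .
\]
By \eqref{ends} and \eqref{J}, these inequalities say that $\tilde p_i/p_i>1$ at $0$, on $(0,\infty)$ and at $\infty$, respectively. In particular $h_i\not\equiv0$, so the same argument applies with $i$ and $j$ exchanged.
\end{proof}

\begin{lemma}\label{unique}
Let $u$ and $\tilde u$ be radial solutions of \eqref{sys} with the same $a_1,a_2$ and with couplings $\beta,\tilde\beta>0$. Then $\tilde\beta=\beta$, and $u=\tau\tilde u(\tau\,\cdot)$ for some $\tau>0$. Moreover, $rp_i(r)$ is increasing.
\end{lemma}

\begin{proof}
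We may assume $\beta\le\tilde\beta$. The pair $\tilde u^\tau:=\tau\tilde u(\tau\,\cdot)$ solves \eqref{sys} with coupling $\tilde\beta$, and $\tilde p_i^\tau(r)=\tau\tilde p_i(\tau r)$. By \eqref{ends}, the quotient $\tilde p_i^\tau(r)/p_i(r)$ extends continuously to $(\tau,r)\in(0,\infty)\times[0,\infty]$. Since $p_i$ and $\tilde p_i$ are comparable to $\min\{r,1\}$, it lies between $c\min\{\tau,\tau^2\}$ and $C\max\{\tau,\tau^2\}$. Therefore
\[
m(\tau):=\min_{i=1,2}\ \min_{r\in[0,\infty]}\frac{\tilde p_i^\tau(r)}{p_i(r)}
\]
is continuous, tends to $0$ as $\tau\to0$, and tends to $\infty$ as $\tau\to\infty$. Choose $\tau$ with $m(\tau)=1$. The second alternative of Lemma \ref{compare} is then excluded, so $\tilde u^\tau=u$ and $\tilde\beta=\beta$.

Now take $\tilde u=u$. The same argument shows that $m(\tau)=1$ only for $\tau=1$. Hence $m(\tau)>1$ for $\tau>1$, which gives $\tau rp_i(\tau r)>rp_i(r)$.
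\end{proof}

Lemmas \ref{relax}, \ref{compact} and \ref{unique} show that $\mathcal U$ consists of the translates of a single radial pair $U$. From now on $\lambda_i$ and $p_i$ refer to $U$, unless stated otherwise. Define
\[
(L\phi)_i:=-\Delta\phi_i+(\lambda_i-3a_iU_i^2-\gamma U_j^2)\phi_i-2\gamma U_1U_2\phi_j,\qquad \Q(\phi):=\langle L\phi,\phi\rangle,
\]
and, with $\Lambda U:=U+x\cdot\nabla U$,
\[
\mathcal T:=\Big\{\phi\in H\ \Big|\ \int U_1\phi_1=\int U_2\phi_2=0\Big\},\qquad
\mathcal N:=\operatorname{span}\{\partial_1U,\partial_2U,\Lambda U\}\subset\mathcal T .
\]
Differentiating the symmetries of \eqref{sys} gives
\begin{equation}\label{sym}
L\partial_1U=L\partial_2U=0,\qquad L\Lambda U=-2(\lambda_1U_1,\lambda_2U_2).
\end{equation}

\begin{lemma}[Nondegeneracy]\label{nondeg}
If $\phi\in\mathcal T$ and $L\phi=-(c_1U_1,c_2U_2)$ for some $c_1,c_2\in\R$, then $\phi\in\mathcal N$.
\end{lemma}

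\begin{proof}
We expand $\phi$ in angular Fourier modes.

\textbf{Case 1: Non-radial modes.} A mode $\psi(r)\cos l\vartheta$ or $\psi(r)\sin l\vartheta$ with $l\ge1$ belongs to $\ker L$. Put $w_i:=-U_i'>0$ and $\psi_i=w_i\xi_i$. If $\psi\in C_c^\infty(0,\infty)$, then $L\partial_1U=0$ and an integration by parts show that the value of $\Q$ on this mode is
\[
\pi\int_0^\infty\Big[\sum_{i=1}^2w_i^2(\xi_i')^2+2\gamma U_1U_2w_1w_2(\xi_1-\xi_2)^2+\frac{l^2-1}{r^2}|\psi|^2\Big]r\rmd r .
\]
By density and Fatou's lemma, this integral is a lower bound for $\Q$ on every such mode in $H$. Hence $\psi=0$ if $l\ge2$, and $\psi$ is a multiple of $U'$ if $l=1$.

\textbf{Case 2: The radial mode.} Let $\phi$ be radial. Put $f_i:=\phi_i/U_i$ and $g_i:=2a_iU_i^2f_i+2\gamma U_j^2f_j$. Since $\phi_i\in H^2$, we have $g_i\to0$ at infinity. The equation becomes $-(rU_i^2f_i')'=rU_i^2(g_i-c_i)$. As in Lemma \ref{compare}, it follows that
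\[
c_i=\langle g_i\rangle_{U_i^2},\qquad -rU_i^2f_i'=T_{U_i^2}[g_i].
\]
By l'H\^opital's rule and \eqref{ends}, the function $F_i[\phi]:=-f_i'/\min\{r,1\}$ extends continuously to $[0,\infty]$, with
\[
F_i[\phi](0)=\frac{g_i(0)-c_i}{2},\qquad F_i[\phi](\infty)=\frac{c_i}{2\sqrt{\lambda_i}} .
\]
We claim that
\begin{equation}\label{strict}
\phi\ne0\ \text{ and }\ F_1[\phi],F_2[\phi]\ge0\quad\Longrightarrow\quad F_1[\phi],F_2[\phi]>0\ \text{ on }[0,\infty].
\end{equation}
Indeed, under these hypotheses $U_i^2f_i\in\mathcal C$ for $i=1,2$, because $\phi\in\mathcal T$. Choose $j$ with $f_j\not\equiv0$. Lemma \ref{cross} gives $F_i[\phi]>0$ on $[0,\infty]$. Then $f_i\not\equiv0$, and we may exchange the indices. This proves \eqref{strict}.

For $\Lambda U$ we have $f_i=1-rp_i$, which is decreasing by Lemma \ref{unique}. So $F_i[\Lambda U]>0$ on $[0,\infty]$ by \eqref{strict}. For a general radial $\phi$, let
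\[
s:=\max_{i=1,2}\ \max_{[0,\infty]}\frac{F_i[\phi]}{F_i[\Lambda U]} .
\]
The pair $s\Lambda U-\phi$ satisfies the hypotheses of the lemma. Both functions $F_i[s\Lambda U-\phi]$ are non-negative, and one of them has a zero in $[0,\infty]$. By \eqref{strict}, $\phi=s\Lambda U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (iii), (iv)]
Part (iii) follows from Lemmas \ref{relax}, \ref{compact}, \ref{unique} and \ref{nondeg}.

For (iv), fix $a^0\in(0,a^*)^2$ and its solution $U$, and keep $\lambda_1$ fixed. The two equations and the two mass constraints in \eqref{sys} define a polynomial map of $(u,\lambda_2,\beta)\in(H^2_{\rm rad})^2\times\R^2$ and of $a$, with values in $(L^2_{\rm rad})^2\times\R^2$. Its derivative in $(u,\lambda_2,\beta)$ at the given solution is Fredholm of index zero. An element $(\phi,c,b)$ of the kernel satisfies
\[
\phi\in\mathcal T,\qquad L\phi+(0,cU_2)=b\,(U_2^2U_1,U_1^2U_2).
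\]
Pair this equation with $\Lambda U$. The left side gives $0$ by \eqref{sym}, and the right side gives $b\|U_1U_2\|_2^2$. So $b=0$, and Lemma \ref{nondeg} yields $\phi=s\Lambda U$. The first component of \eqref{sym} then forces $s=0$, and hence $c=0$.

The analytic implicit function theorem now provides an analytic family $(u(a),\lambda_2(a),\beta(a))$ of normalized solutions of the equations, for $a$ near $a^0$. Each $u_i(a)$ is an eigenfunction of $-\Delta-W_i(a)$, and $W_i(a)$ is close to $W_i(a^0)$ in $L^\infty$. Its eigenvalue is close to the lowest eigenvalue of $-\Delta-W_i(a^0)$, which is simple and isolated. Therefore $u_i(a)$ is the lowest eigenfunction, and it is positive because it is close to $U_i$. By (iii), $\beta(a)=\gamma(a)$. Thus $\gamma$ is analytic, and its gradient is read off from \eqref{support}.
\end{proof}

The passage from nondegeneracy to stability follows the scheme of Bianchi and Egnell \cite{BE}.

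\begin{lemma}\label{stab}
Let $u_n\in\mathcal S$ be non-negative, with $\D(u_n)/K(u_n)\to0$. Along a subsequence we can write $u_n=(U+\eta_n)_{y_n,\eps_n}$, where $\|\eta_n\|\to0$, $\eps_n^2K(u_n)\to1$ and, for some $c>0$,
\[
\eps_n^2\D(u_n)=\Q(\eta_n)+O(\|\eta_n\|^3)\ge c\|\eta_n\|^2 .
\]
\end{lemma}

\begin{proof}
The pair $U$ is a critical point of $\D(w)+\sum_i\lambda_i(\|w_i\|_2^2-1)$. Taylor's formula therefore gives
\begin{equation}\label{taylor}
\D(U+\eta)=\Q(\eta)+O(\|\eta\|^3)\qquad\text{if } U+\eta\in\mathcal S\text{ and }\|\eta\|\le1 .
\end{equation}
Hence $\Q\ge0$ on $\mathcal T$. A zero of $\Q$ in $\mathcal T$ minimizes $\Q$ there, so it belongs to $\mathcal N$ by Lemma \ref{nondeg}. Now $\Q$ is the square of an equivalent norm on $H$ plus a weakly continuous form. It is therefore coercive on $\mathcal T\cap\mathcal N^\perp$, where the complement is taken in $L^2\times L^2$.

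Lemma \ref{compact} gives the stated decomposition with $\|\eta_n\|\to0$ and $\eps_n^2K(u_n)=1$. By the implicit function theorem, we can adjust $y_n$ and $\eps_n$ slightly so that $\eta_n\in\mathcal N^\perp$; the relevant Jacobian is, up to sign, the Gram matrix of $\partial_1U,\partial_2U,\Lambda U$. The mass constraints give $\int U_i\eta_{in}=-\frac12\|\eta_{in}\|_2^2$. So $\eta_n$ is within $O(\|\eta_n\|^2)$ of $\mathcal T\cap\mathcal N^\perp$, and the conclusion follows from \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $v=0$. In view of Theorem \ref{T1} (i) and Theorem \ref{T2}, whose proof is independent of this one, only the uniqueness for $0\le\beta<\gamma$ remains.

Let $u$ be a non-negative minimizer. Symmetric decreasing rearrangement does not increase the energy. Since $V_i$ is strictly increasing, it strictly lowers $\int V_iu_i^2$ unless $u_i$ is already radial and non-increasing \cite[Theorem 3.4 and Lemma 7.17]{LL}. Thus $u_i$ is radial and non-increasing. By the Euler--Lagrange equation it is positive and, for some $\lambda_i\in\R$,
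\[
-ru_i'(r)=\int_0^r(W_i-V_i-\lambda_i)u_is\rmd s .
\]
The function $W_i-V_i-\lambda_i$ is strictly decreasing, and the integral is non-negative for all $r$. Hence $p_i:=-u_i'/u_i$ is positive for $r>0$, and $p_i/r$ has a positive limit at $0$. Equation \eqref{ric} holds with $W_i-V_i$ in place of $W_i$. It shows that $p_i\ge1$ for large $r$, as otherwise $p_i$ would reach $0$. In particular $p_i\ge c\min\{r,1\}$.

Let $\tilde u$ be another non-negative minimizer, and let $\tau>1$. The pair $\tilde u^\tau=\tau\tilde u(\tau\,\cdot)$ solves the system with traps $\tau^2V_i(\tau r)$ and multipliers $\tau^2\tilde\lambda_i$. By our hypothesis,
\[
Z_i(r):=\tau^2V_i(\tau r)-V_i(r)\quad\text{is non-decreasing, and}\quad Z_i\ge(\tau^2-1)V_i .
\]
Define $h_i,g_i,\omega_i,J_i$ as in Lemma \ref{compare}, for the pairs $u$ and $\tilde u^\tau$. Then
\[
J_i'=r\omega_i\big(g_i-Z_i-\tau^2\tilde\lambda_i+\lambda_i\big)\le r\omega_i\big(C\tau^2-(\tau^2-1)V_i\big).
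\]
So for each $\tau_0>1$ there is $R$ such that $J_i'<0$ on $[R,\infty)$ for all $\tau\ge\tau_0$. Since $J_i$ is integrable, it decreases to $0$ there. Consequently $Z_i\omega_i\in L^1(\R^2)$ and
\begin{equation}\label{tail}
\tilde p_i^\tau>p_i\ \text{ on }[R,\infty),\qquad J_i=T_{\omega_i}[g_i]+T_{\omega_i}[-Z_i].
\end{equation}

Let $I$ be the set of $\tau>1$ such that $\tilde p_i^\tau\ge p_i$ on $(0,\infty)$ for $i=1,2$. It is closed in $(1,\infty)$. It contains all large $\tau$, by \eqref{tail} and $\tilde p_i^\tau\ge c\tau\min\{r,1\}$.

We show that $I$ is open. If $\tau\in I$, then $h_1,h_2\in\mathcal C$, so $T_{\omega_i}[g_i]\ge0$ by Lemma \ref{cross}. The function $-Z_i$ is non-increasing and tends to $-\infty$. Hence $T_{\omega_i}[-Z_i]$ is positive on $(0,\infty)$ and is bounded below by a positive multiple of $r^2$ near $0$. Thus $\tilde p_i^\tau/p_i>1$ on $[0,R]$, where $R$ corresponds to some $\tau_0<\tau$. By continuity and \eqref{tail}, a neighbourhood of $\tau$ lies in $I$.

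Therefore $I=(1,\infty)$, and letting $\tau\to1$ gives $\tilde p_i\ge p_i$. By symmetry $\tilde p_i=p_i$, and the mass constraints yield $\tilde u=u$.
\end{proof}

\section{Existence and non-existence on the critical surface}\label{s4}

\begin{lemma}\label{level}
Let $a_1,a_2<a^*$. Then $\mathfrak e_t\le tv$ for every $t>0$. If $u_n\in\mathcal M$, the sequence $\D(u_n)+P(u_n)$ is bounded and $K(u_n)\to\infty$, then $\liminf P(u_n)\ge v$.
\end{lemma}

\begin{proof}
Let $U\in\mathcal U$. Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Normalize the components of $\chi(\cdot-y)U_{y,\eps}$ to obtain $u\in\mathcal M$. By the exponential decay of $U$,
\begin{equation}\label{test}
\D(u)=O(\rme^{-c/\eps}),\qquad P(u)\le\big(1+O(\rme^{-c/\eps})\big)\Phi_U(y,\eps),
\end{equation}
uniformly in $y$. This gives $\mathfrak e_t\le tv$.

For the second assertion we may assume that $u_n\ge0$ and that $P(u_n)$ converges. By Lemma \ref{compact}, along a subsequence $u_n=(w_n)_{y_n,\eps_n}$ with $\eps_n\to0$ and $w_n\to U$ in $H$, for some $U\in\mathcal U$. Since $P(u_n)$ is bounded and $V_i\to\infty$, the points $y_n$ are bounded. The traps are thus uniformly bounded on the balls $B_1(y_n)$, and
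\[
P(u_n)\ge\sum_{i=1}^2\int_{|x|<1/\eps_n}V_i(y_n+\eps_nx)w_{in}^2\rmd x=\Phi_U(y_n,\eps_n)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{tc} and Lemma \ref{level},
\begin{equation}\label{dich}
\mathfrak e_t<tv\ \text{ for }t>t_c,\qquad \mathfrak e_t=tv\ \text{ for }0<t\le t_c .
\end{equation}
If $t>t_c$, then $K$ is bounded along minimizing sequences, by Lemma \ref{level} and $\D\ge0$. Hence a minimizer exists.

Suppose that $0<t<t_c$ and that $u\ge0$ is a minimizer. Then $\D(u)=t(v-P(u))$. If $\D(u)>0$, then \eqref{tc} gives $t_c\le t$, which is false. If $\D(u)=0$, then $u$ solves \eqref{sys} by Lemma \ref{relax}, and it also solves the Euler--Lagrange system of \eqref{et}. Subtracting the two systems and using $u_i>0$, we see that $V_i$ is constant a.e. This contradicts \eqref{V}.

Finally, concentrating $u_i$ at a Lebesgue point of $V_i$ where $V_i$ is small shows that $\inf_{\mathcal M}P=0$. So the set in \eqref{tc} is empty exactly when $v=0$.
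\end{proof}

From now on the hypotheses of Theorem \ref{T3} are in force, and $\Phi:=\Phi_U$.

\begin{lemma}\label{four}
Let $t_n>0$ be bounded, and let $u_n\in\mathcal M$ be non-negative, with
\[
\D(u_n)+t_nP(u_n)\le t_nv,\qquad K(u_n)\to\infty .
\]
Then, in the decomposition of Lemma \ref{stab}, $y_n$ is bounded, $\eps_n\to0$, and there are $c,C>0$ such that for large $n$
\[
c\,\eps_n^{-2}\|\eta_n\|^2+\Phi(y_n,\eps_n)-v\le C\eps_n^4 .
\]
\end{lemma}

\begin{proof}
The sequences $\D(u_n)$ and $P(u_n)$ are bounded. So Lemma \ref{stab} applies, $\eps_n\to0$, and $y_n$ is bounded as before. We drop the index $n$ and put
\[
B_i(x):=\mathbf 1_{\{|x|<1/\eps\}}V_i(y+\eps x)-V_i(y).
\]
The local Lipschitz bound gives $|B_i(x)|\le C\min\{\eps|x|,1\}$. Since $U_i$ and $U_i+\eta_i$ have the same mass,
\begin{equation}\label{Pexp}
P(u)\ge\Phi(y,\eps)+\sum_{i=1}^2\int B_i(2U_i\eta_i+\eta_i^2)\ge\Phi(y,\eps)-C\eps\|\eta\|-C\|\eta\|^2 .
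\end{equation}
Divide the hypothesis by $t_n$ and use Lemma \ref{stab}. We obtain
\[
c\,\eps^{-2}\|\eta\|^2+\Phi(y,\eps)-v\le C\eps\|\eta\|+C\|\eta\|^2 ,
\]
and Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{(i) The endpoint.} We have $t_c<\infty$ because $v>0$. Let $t_n\downarrow t_c$ with $t_n>t_c$, and let $u_n\ge0$ minimize $\mathfrak e_{t_n}$. Then $P(u_n)\le v$, and $K(u_n)$ is bounded by Lemma \ref{four} and \eqref{H}. A subsequence therefore has a limit $u\in\mathcal M$ with
\[
P(u)\le v,\qquad \D(u)+t_cP(u)\le t_cv .
\]
If $t_c>0$, then $u$ minimizes $\mathfrak e_{t_c}$ by \eqref{dich}. If $t_c=0$, then $\D(u)=0$, so $u=U_{y,\eps}$ for some $y,\eps$, and $P(U_{y,\eps})\le v$.

Conversely, suppose that $P(U_{y,\eps})\le v$ for some $y,\eps$. By \eqref{dich}, this pair would be a minimizer for every $t\in(0,t_c)$. Theorem \ref{T2} then forces $t_c=0$.

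\textbf{(ii) Traps of class $C^2$.} Since $U$ is radial and decays exponentially, Taylor's formula gives, locally uniformly in $y$,
\[
\Phi(y,\eps)=V_1(y)+V_2(y)+\frac{\eps^2}{4}\big(\sigma_1\Delta V_1(y)+\sigma_2\Delta V_2(y)\big)+o(\eps^2).
\]
As $\eps\to0$, the minimum points of $\Phi(\cdot,\eps)$ stay bounded and approach those of $V_1+V_2$. Hence $\inf_y\Phi(y,\eps)=v+\kappa\eps^2/4+o(\eps^2)$. If $\kappa>0$, this is \eqref{H}. If $\kappa<0$, then \eqref{test} gives $\mathfrak e_t<tv$ for every $t>0$, so $t_c=0$.

\textbf{(iii) A quartic example.} For $k\ge1$ and $x=(x_1,x_2)$, let
\[
G(x):=|x|^4+k|x|^5,\qquad V_1:=G+x_1+b,\qquad V_2:=G-x_1+b,
\]
where $b=b(k)>0$ is chosen so that $\min V_i=0$. Then $v=2b$ and
\begin{equation}\label{Pv}
P(u)-v=\int G\,(u_1^2+u_2^2)+\int x_1(u_1^2-u_2^2).
\end{equation}
Put $\mu:=\int|x|^4(U_1^2+U_2^2)$. For bounded $y$,
\[
\Phi(y,\eps)-v=\int G(y+\eps x)(U_1^2+U_2^2)\rmd x+O(\rme^{-c/\eps}).
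\]
Since $G$ is even and convex, the integral is at least its value at $y=0$, and it is also at least $2G(y)$. Thus the limit in \eqref{H} equals $\mu$, and for small $\eps$
\begin{equation}\label{Phi}
\Phi(y,\eps)-v\ge\max\{\mu\eps^4+c\eps^5,\ 2|y|^4\}-O(\rme^{-c/\eps}).
\end{equation}

The functional $\Gamma(\eta):=\int x_1(U_1\eta_1-U_2\eta_2)$ is bounded on $H$. It vanishes on $\mathcal N$, but not on all of $\mathcal T$. By the coercivity shown in the proof of Lemma \ref{stab},
\[
\alpha:=\sup_{\eta\in\mathcal T\setminus\mathcal N}\frac{\Gamma(\eta)^2}{\Q(\eta)}\in(0,\infty),
\qquad\text{and}\qquad
\inf_{\eta\in\mathcal T}\{\Q(\eta)+2s\Gamma(\eta)\}=-\alpha s^2\quad(s\in\R).
\]
Set $t_*:=\mu/\alpha$, which does not depend on $k$.

If $t>t_*$, we can choose a smooth, compactly supported $\zeta\in\mathcal T$ with $\Q(\zeta)+2t\Gamma(\zeta)+t\mu<0$. Normalize the components of $(U+\eps^3\zeta)_{0,\eps}$ to obtain $u\in\mathcal M$. By \eqref{taylor} and \eqref{Pv},
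\[
\D(u)+t(P(u)-v)=\eps^4\big(\Q(\zeta)+2t\Gamma(\zeta)+t\mu\big)+O(\eps^5)<0
\]
for small $\eps$. Hence $t_c\le t_*$ for every $k$.

We claim that, for large $k$,
\begin{equation}\label{claim}
\D(u)+t_*(P(u)-v)>0\qquad\text{for all }u\in\mathcal M .
\end{equation}
Otherwise there are $k_n\to\infty$ and $u_n\ge0$ violating \eqref{claim}. From \eqref{Pv} and $|x|^4-|x|\ge-1$ we get $k_n\int|x|^5(u_{1n}^2+u_{2n}^2)\le2$. So the mass concentrates at the origin, and $K(u_n)\to\infty$. Since \eqref{Pv} increases with $k$, the pairs $u_n$ also violate \eqref{claim} for $k=1$.

We now work with $k=1$ and drop the index $n$. Lemma \ref{four} and \eqref{Phi} give $\|\eta\|=O(\eps^3)$ and $|y|=O(\eps)$. It follows that
\[
B_i(x)=(-1)^{i-1}\eps x_1+O\big(\eps^4(1+|x|^5)\big).
\]
The first inequality in \eqref{Pexp}, together with \eqref{Phi} and the boundedness of $B_i$, then yields
\[
P(u)-v\ge\mu\eps^4+c\eps^5+2\eps\Gamma(\eta)-C\eps^6 .
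\]
Moreover $\D(u)=\eps^{-2}\Q(\eta)+O(\eps^7)$, and $\eta$ is within $O(\eps^6)$ of $\mathcal T$. Therefore
\[
\D(u)+t_*(P(u)-v)\ge(t_*\mu-\alpha t_*^2)\eps^4+t_*c\,\eps^5-C\eps^6=t_*c\,\eps^5-C\eps^6>0
\]
for small $\eps$, a contradiction. This proves \eqref{claim}. For large $k$ we conclude that $t_c=t_*$, and that $\mathfrak e_{t_c}=t_cv$ is not attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $d:=|z_1-z_2|$. If $d=0$, then $v=0$ and there is no minimizer by Theorem \ref{T2}. If $d>0$, a rigid motion and a dilation by the factor $d$ turn the energy into $d^{-2}(\D+d^4P)$, where $P$ now corresponds to a fixed pair of centres at distance $1$. For these traps $v>0$ and $\kappa=4(\nu_1\sigma_1+\nu_2\sigma_2)>0$, and
\[
P(U_{y,\eps})=V_1(y)+V_2(y)+(\nu_1\sigma_1+\nu_2\sigma_2)\eps^2>v .
\]
By Theorem \ref{T3}, $0<t_c<\infty$, and a minimizer exists if and only if $d^4\ge t_c$. So $d_c=t_c^{1/4}$.
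\end{proof}

\end{document}
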